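\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bfseries Mass Rigidity and Total Curvature Gaps for Hypersurfaces\\[0.2em]
with a Vanishing Higher Mean Curvature}
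\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.94\textwidth}
\small\noindent\textbf{Abstract}\quad
We determine the equality cases in the positive mass theorem and the Penrose
inequality for the Gauss--Bonnet--Chern mass of asymptotically flat graphs.
We also show that a complete Euclidean hypersurface with vanishing $k$th mean
curvature is a hyperplane if its total curvature is small, and we find the
least total curvature of such hypersurfaces with at least two ends.
No ellipticity is assumed.
\end{minipage}
\end{center}

\section{Introduction}

Hypersurfaces on which one elementary symmetric function of the principal
curvatures vanishes are the critical points of Reilly's curvature
functionals~\cite{Reilly}. They also arise as the equality cases of mass
inequalities for graphs. Their equation need not be elliptic, and their global
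theory has mostly been developed under an added nondegeneracy hypothesis; see
Hounie--Leite~\cite{HL1,HL2} and Alencar--do Carmo--Elbert~\cite{ACE}.
Equality in a mass inequality does not supply such a hypothesis.

We work with smooth connected hypersurfaces $F:M^n\to\R^{n+1}$, $n\geq3$,
carrying the induced metric $g$. They have no boundary unless stated otherwise.
For a local unit normal $\nu$, put $A=d\nu$, and let $\sigma_j$ be the $j$th
elementary symmetric function of the eigenvalues of $A$. We call
$\int_M|A|^n$ the total curvature and write $\omega=|\Sph^{n-1}|$.

For $1\leq p<n/2$, the $p$th Gauss--Bonnet curvature of $g$ is
$L_p=(2p)!\,\sigma_{2p}$. Ge--Wang--Wu~\cite{GWW} attached to $L_p$ the
Gauss--Bonnet--Chern mass $m_p$, which is the ADM mass for $p=1$. Let
$\Omega\subset\R^n$ be a finite, possibly empty, union of smooth bounded convex
domains with disjoint closures. Let $M$ be the graph of a function $f$ on
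$\R^n\setminus\Omega$. We call $M$ an \emph{asymptotically flat graph} if $L_p$
is integrable and
\[
|Df|+|x||D^2f|+|x|^2|D^3f|=O(|x|^{-\tau/2})
\quad\text{for some }\tau>\frac{n-2p}{p+1}.
\]
When $\Omega\neq\emptyset$, we also require that $f$ is constant on each
component of $\partial\Omega$, and that $M$ is a smooth hypersurface up to its
boundary with vertical tangent planes there. By~\cite{GWW},
\begin{equation}\label{eq:mass}
m_p=\frac{(2p)!\,(n-2p)!}{2^p(n-1)!\,\omega}
\left(\int_{\R^n\setminus\Omega}\sigma_{2p}\dd x
+\frac1{2p}\int_{\partial\Omega}\sigma_{2p-1}^{\partial\Omega}\right),
\end{equation}
where the last integrand is formed from the curvatures of
$\partial\Omega\subset\R^n$. The case $p=1$ is due to Lam~\cite{Lam}. If
$L_p\geq0$, then $m_p\geq0$, and the Alexandrov--Fenchel inequality gives
\begin{equation}\label{eq:penrose}
m_p\geq\frac1{2^p}\left(\frac{|\partial\Omega|}{\omega}\right)^{\frac{n-2p}{n-1}}.
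\end{equation}

Rigidity was left as an open problem in~\cite{GWW}. For $p=1$, the equality
cases for graphs were settled by Huang--Wu~\cite{HW1,HW2}; see also
de Lima--Gir\~ao~\cite{LG}, who assume ellipticity. We know of no earlier
solution for $p\geq2$. A related question is whether $\sigma_k=0$ and small
total curvature force a complete hypersurface to be a hyperplane.
Ni~\cite{Ni} proved this for $k=1$, and Zhou~\cite{Zhou} recently proved it for
$k=2$ without ellipticity. Both use Simons identities.

The arguments of Huang--Wu and Zhou exploit the relation
$\sigma_1^2-|A|^2=2\sigma_2$. It places the curvatures of a scalar-flat
hypersurface, up to sign, on the boundary of the G\aa rding cone
$\{\sigma_1>0,\ \sigma_2>0\}$. For $k\geq3$ the equation $\sigma_k=0$ has further
branches. For instance, the product of a catenoid with $\R^{n-2}$ has
$\sigma_3=0$ and $\sigma_2<0$. Our results cover all branches and allow the
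branch to change from point to point.

For $1\leq k\leq n-1$, let $\Cat_{n,k}$ be the rotational hypersurface with
$\sigma_k=0$, recalled in Section~\ref{sec:model}. It is determined up to
dilation. It is the catenoid for $k=1$ and the Schwarzschild slice of Lovelock
gravity for $k=2p$.

\begin{theorem}[Mass rigidity]\label{thm:mass}
Let $1\leq p<n/2$ and let $M$ be an asymptotically flat graph with $L_p\geq0$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\Omega=\emptyset$ and $m_p=0$, then $f$ is constant.
\item If $\Omega\neq\emptyset$ and equality holds in~\eqref{eq:penrose}, then
$M$ is similar to one half of $\Cat_{n,2p}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The gap in every order]\label{thm:gap}
Let $1\leq k\leq n$ and let $F:M^n\to\R^{n+1}$ be complete with
$\sigma_k\equiv0$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
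\item $\norm{A}_{L^n(M)}<\beta_n$, with $\beta_n>0$ given by~\eqref{eq:beta};
\item $M$ is an entire graph of finite total curvature.
\end{enumerate}
Then $F$ maps $M$ isometrically onto a hyperplane.
\end{theorem}

\begin{theorem}[The sharp bound for several ends]\label{thm:sharp}
Let $1\leq k\leq n-1$ and $\alpha=(n-k)/k$. If $M$ is complete, has at least two
ends, and satisfies $\sigma_k\equiv0$, then
\begin{equation}\label{eq:sharp}
\int_M|A|^n\geq\mathcal E_{n,k}:=\frac{(n-1+\alpha^2)^{n/2}}{\alpha}\,|\Sph^n|.
\end{equation}
Equality holds exactly when $M$ is similar to $\Cat_{n,k}$. For $k=1$, the same
conclusions hold for every complete minimal hypersurface other than a hyperplane.
\end{theorem}

\begin{remark}
In terms of a constant $c_n$ for Morrey's inequality~\eqref{eq:morrey}, one can take
\begin{equation}\label{eq:beta}
\beta_n=2^{-13/2}\left(\frac{\log2}{2c_n}\right)^{1/n}.
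\end{equation}
This value does not depend on $k$. We make no attempt to optimize it.
\end{remark}

\noindent\emph{Strategy of the proof.}
When $\sigma_k=0$, the Newton tensor $P_{k-1}$ is semidefinite at every point,
although its sign may vary. Correcting the sign does not affect integration by
parts. This yields a convex hull property for the Gauss map
(Proposition~\ref{prop:hull}). Where that property fails, an energy identity
forces $\rank A\leq k-1$, and a straight line along which the normal is constant
leads to a contradiction. Zero mass rigidity follows at once. The oscillation
lemma for monotone maps then converts small total curvature into small
oscillation of the normal. This proves the gap and describes the ends. Finally,
Morse theory gives~\eqref{eq:sharp}, and analytic continuation along
$\Cat_{n,k}$ settles the remaining equality cases.

Section~\ref{sec:hull} contains the convex hull property, and
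Section~\ref{sec:gap} the proof of Theorem~\ref{thm:gap}.
Section~\ref{sec:rigidity} completes Theorems~\ref{thm:mass}
and~\ref{thm:sharp}. Examples are given in Section~\ref{sec:examples} and an
open question in Section~\ref{sec:questions}.

\section{The Newton tensor and the Gauss map}\label{sec:hull}

In Sections~\ref{sec:hull} and~\ref{sec:gap} we assume $\sigma_k\equiv0$ for a
fixed $1\leq k\leq n$. The Newton tensors are defined by $P_0=I$ and
$P_j=\sigma_jI-AP_{j-1}$. We write $P=P_{k-1}$. If $\kappa_1,\dots,\kappa_n$ are the
principal curvatures, the eigenvalues of $P$ are $\sigma_{k-1}(\kappa|i)$, where
$(\kappa|i)$ indicates that $\kappa_i$ is omitted. The Codazzi equation gives
$\Div P=0$; see~\cite{Reilly}.

For $a\in\R^{n+1}$ put $\nu_a=\langle\nu,a\rangle$. Then
$\nabla\nu_a=Aa^\top$ and $\nabla^2\nu_a=\nabla_{a^\top}A-\nu_aA^2$. Since
$\tr(P\nabla_XA)=X\sigma_k=0$, we obtain
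\begin{equation}\label{eq:jacobi}
\Div(P\nabla\nu_a)=-\tr(PA^2)\,\nu_a.
\end{equation}

\subsection{Algebraic consequences of the equation}

The next lemma is known; compare Hounie--Leite~\cite{HL1}. We include the short proof.

\begin{lemma}\label{lem:algebra}
At each point, $P$ is positive or negative semidefinite. At a point where
$PA=0$, we have $\rank A\leq k-1$.
\end{lemma}

\begin{proof}
Fix $i\neq j$ and put $s_l=\sigma_l(\kappa|ij)$, with $s_l=0$ unless
$0\leq l\leq n-2$. Then
\[
0=\sigma_k=s_k+(\kappa_i+\kappa_j)s_{k-1}+\kappa_i\kappa_js_{k-2}.
\]
Newton's inequality, which holds for arbitrary real numbers, therefore gives
\[
\sigma_{k-1}(\kappa|i)\,\sigma_{k-1}(\kappa|j)
=(s_{k-1}+\kappa_js_{k-2})(s_{k-1}+\kappa_is_{k-2})
=s_{k-1}^2-s_{k-2}s_k\geq0.
\]
So no two eigenvalues of $P$ have opposite signs.

If $PA=0$, then $(k+1)\sigma_{k+1}=\sigma_1\sigma_k-\tr(PA^2)=0$. The polynomial
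$Q(t)=\prod_i(1+t\kappa_i)$ has only real zeros and has degree $\rank A$.
Suppose this degree is at least $k$. Then $Q^{(k)}$ is a nonzero polynomial with
a multiple zero at $0$. By Rolle's theorem and a count of zeros, a multiple zero
of the derivative of a real-rooted polynomial is a multiple zero of the
polynomial itself. Applying this $k$ times gives $Q(0)=0$, whereas $Q(0)=1$.
\end{proof}

\subsection{Integration by parts across a change of sign}

Define
\[
T=\sgn(\tr P)\,P.
\]
By Lemma~\ref{lem:algebra}, $T\geq0$ and $|P|\leq|\tr P|$. In particular, $T$ is
continuous and has the same kernel as $P$.

\begin{lemma}\label{lem:weak}
Let $\phi$ be a Lipschitz function with compact support in an open set on which
$\nu$ is defined. Then
\begin{equation}\label{eq:weak}
\int_MT(\nabla\nu_a,\nabla\phi)=\int_M\tr(TA^2)\,\nu_a\phi.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\tr P$. Multiplying~\eqref{eq:jacobi} by $\phi s(s^2+\delta^2)^{-1/2}$
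and integrating gives
\[
\int_M\frac{s}{\sqrt{s^2+\delta^2}}
\Bigl(P(\nabla\nu_a,\nabla\phi)-\tr(PA^2)\nu_a\phi\Bigr)
=-\int_M\frac{\delta^2\phi}{(s^2+\delta^2)^{3/2}}P(\nabla\nu_a,\nabla s).
\]
On the support of $\phi$, the integrand on the right is bounded by a fixed
multiple of
\[
\frac{\delta^2|s|}{(s^2+\delta^2)^{3/2}}\leq1.
\]
This expression tends to zero at every point as $\delta\to0$, including the
points where $s=0$. Dominated convergence yields~\eqref{eq:weak}.
\end{proof}

\subsection{The convex hull property}

We use the following classical theorem on relative nullity; see
Chern--Lashof~\cite{CL} and Ferus~\cite{Ferus}.
\emph{Let $V$ be a hypersurface, not necessarily complete or connected, and let
$V_0$ be the open set where $A$ has its maximal rank. On $V_0$, the distribution
$\ker A$ is integrable, and its leaves are mapped into affine subspaces of the
same dimension. If $\gamma:[0,\ell]\to V$ is a geodesic and $\gamma([0,\ell))$ lies
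in a leaf, then $\gamma(\ell)\in V_0$.}

For $k=n$, results of the following type go back to
Hartman--Nirenberg~\cite{HN}.

\begin{proposition}\label{prop:hull}
Let $U\subset M$ be open and relatively compact, with $\partial U\neq\emptyset$.
Suppose that $\nu$ is defined near $\overline U$ and that $u=\nu_e>0$ on
$\overline U$ for some unit vector $e$. Then $G=\nu/u$ satisfies
\[
G(\overline U)\subset\conv G(\partial U).
\]
In particular, if $M$ is the graph of $f$, then
\begin{equation}\label{eq:gradienthull}
Df(\overline D)\subset\conv Df(\partial D)
\end{equation}
for every ball $D$ whose closure lies in the domain of $f$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:weak} to $\nu_a$ with test function $u\phi$, and to $u$ with test
function $\nu_a\phi$. Subtracting shows that each component $G_i$ of $G$ satisfies
\begin{equation}\label{eq:ratio}
\int_Uu^2\,T(\nabla G_i,\nabla\phi)=0
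\end{equation}
for all Lipschitz $\phi$ with compact support in $U$.

Suppose the conclusion fails. Then some closed ball, with center $c$ and radius
$\rho$, contains $G(\partial U)$ in its interior and does not contain $G(U)$. Put
\[
\psi=|G-c|^2,\qquad\zeta=(\psi-\rho^2)_+,\qquad V=\{x\in U:\psi(x)>\rho^2\}.
\]
The set $V$ is nonempty and has compact closure in $U$. Taking
$\phi=(G_i-c_i)\zeta$ in~\eqref{eq:ratio} and summing over $i$ gives
\[
\int_Vu^2\Bigl(\zeta\sum_iT(\nabla G_i,\nabla G_i)
+\tfrac12T(\nabla\psi,\nabla\psi)\Bigr)=0.
\]
Since $T\geq0$, we have $T\nabla G_i=0$ on $V$ for every $i$. As $\nu=G/|G|$, it
follows that $TAa^\top=T\nabla\nu_a=0$ for every $a$. Thus $PA=0$ on $V$, and
Lemma~\ref{lem:algebra} gives $\rank A\leq n-1$ there.

Choose $x$ in the set $V_0\subset V$ of maximal rank. Let
$\gamma:[0,\ell)\to V_0$ be a maximal unit-speed geodesic of the nullity leaf,
starting at $x$. The normal is constant along $\gamma$, so $\gamma$ stays in the
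compact set
\[
K=\{y\in\overline U:\psi(y)\geq\psi(x)\}\subset V.
\]
Since $F\circ\gamma$ is a straight line and $F(K)$ is bounded, $\ell$ is finite.
By compactness, $\gamma$ extends to $[0,\ell]$ with $\gamma(\ell)\in V$. The
nullity theorem gives $\gamma(\ell)\in V_0$, and $\gamma'(\ell)\in\ker A$ by
continuity. Hence $\gamma$ continues in its leaf beyond $\ell$, a contradiction.

For a graph, take $e=e_{n+1}$. Then $G=(-Df,1)$, which
gives~\eqref{eq:gradienthull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}(i)]
By~\eqref{eq:mass}, $\sigma_{2p}\equiv0$. By~\eqref{eq:gradienthull},
\[
\max_{|x|\leq R}|Df|=\max_{|x|=R}|Df|\longrightarrow0\qquad(R\to\infty).
\]
Thus $f$ is constant.
\end{proof}

\section{Oscillation estimates and the gap}\label{sec:gap}

In this section $M$ is complete. We write $B_r(x)$ for an open intrinsic ball,
$D_r$ for the open ball of radius $r$ about the origin of $\R^n$, and $\osc_S\Phi$
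for the diameter of $\Phi(S)$.

\subsection{The estimate on a graphical ball}

Since $n>\dim\partial D_t$, Morrey's inequality and scaling give a constant $c_n$
such that
\begin{equation}\label{eq:morrey}
(\osc_{\partial D_t}\Phi)^n\leq c_n\,t\int_{\partial D_t}|D\Phi|^n
\end{equation}
for every smooth $\R^n$-valued map $\Phi$. Combining this with a maximum
principle is the classical device of Lebesgue and Gehring; see~\cite{Manfredi}.
For oriented $M$, define
\[
\varrho(x)=\sup\{r>0:|\nu-\nu(x)|\leq\tfrac12\text{ on }B_r(x)\}\in(0,\infty].
\]
This function has a positive lower bound on each compact set.

\begin{lemma}\label{lem:graph}
Let $M$ be oriented and let $r\leq\varrho(x)$ be positive and finite. For $0<t<r/2$,
\begin{equation}\label{eq:log}
\osc_{B_t(x)}\nu\leq2^{3/2}\left(\frac{c_n}{\log(r/(2t))}\right)^{1/n}
\norm{A}_{L^n(B_r(x))}.
\end{equation}
If moreover $|\nu-\nu(x)|\leq\eta$ on $B_r(x)$, then
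\begin{equation}\label{eq:chord}
|F(z)-F(x)|\geq(1-\eta^2/2)\,d_g(x,z)\qquad\text{for }z\in B_{r/2}(x).
\end{equation}
\end{lemma}

\begin{proof}
Assume $F(x)=0$ and $\nu(x)=e_{n+1}$, and let $\pi:M\to\R^n$ consist of the first
$n$ coordinates of $F$. On $B_r(x)$ we have $\langle\nu,e_{n+1}\rangle\geq7/8$, so
$\frac78|X|\leq|d\pi(X)|\leq|X|$. By completeness, every radial segment in
$D_{r/2}$ lifts under $\pi$ to a curve from $x$ of length less than $4r/7$.

These lifts define a smooth section $\Psi:D_{r/2}\to B_r(x)$ of $\pi$, and
$F\circ\Psi$ is the graph of a function $f$ with $|Df|\leq1$. A curve from $x$ of
length less than $t\leq r/2$ projects into $D_t$. Uniqueness of lifts therefore
gives $B_t(x)\subset\Psi(D_t)$. Estimating the length of the lifted segment from
$x$ to $z$ proves~\eqref{eq:chord}.

A set and its convex hull have the same diameter. Hence~\eqref{eq:gradienthull}
and~\eqref{eq:morrey} give, for $t<s<r/2$,
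\[
\frac1s(\osc_{D_t}Df)^n\leq c_n\int_{\partial D_s}|D^2f|^n.
\]
Integrate in $s$. The bound $|Df|\leq1$ implies $|D^2f|\leq2^{3/2}|A|$. Also
$\dd x\leq\dd v_g$, and $\nu$ is a $1$-Lipschitz function of $Df$. This
proves~\eqref{eq:log}.
\end{proof}

Put $C_1=2^{3/2}(c_n/\log2)^{1/n}$ and $\varepsilon_n=1/(32C_1)$. Taking $t=r/4$ gives
\begin{equation}\label{eq:quarter}
\osc_{B_{r/4}(x)}\nu\leq C_1\norm{A}_{L^n(B_r(x))}\qquad\text{whenever }r\leq\varrho(x).
\end{equation}

\subsection{Smallness and point selection}

\begin{proposition}\label{prop:regularity}
If $M$ is oriented and $\norm{A}_{L^n(B_R(x))}\leq\varepsilon_n$, then $\varrho(x)\geq R/8$.
\end{proposition}

\begin{proof}
Suppose $r_0=\varrho(x)<R/8$. Starting from $x_0=x$, choose
\[
x_{j+1}\in B_{2\varrho(x_j)}(x_j)\quad\text{with}\quad
\varrho(x_{j+1})<\tfrac12\varrho(x_j)
\]
as long as such a point exists. All these points lie in the relatively compact
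ball $B_{4r_0}(x)$, so the process stops. We obtain $y\in B_{4r_0}(x)$ with
$r=\varrho(y)\leq r_0$ and $\varrho\geq r/2$ on $B_{2r}(y)$.

For $z\in B_{2r}(y)$, the ball $B_{r/2}(z)$ lies in $B_R(x)$. Thus~\eqref{eq:quarter}
gives $\osc_{B_{r/8}(z)}\nu\leq1/32$. A minimizing geodesic from $y$ to a point of
$B_{2r}(y)$ splits into sixteen arcs, each shorter than $r/8$. Consequently
$|\nu-\nu(y)|\leq1/2$ on $B_{2r}(y)$. This contradicts $\varrho(y)=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(i)]
First let $M$ be oriented with $\norm{A}_{L^n(M)}\leq\varepsilon_n$.
Proposition~\ref{prop:regularity} gives $\varrho\equiv\infty$. Letting
$r\to\infty$ in~\eqref{eq:log} shows that $\nu$ is constant. Hence $F$ is a local
isometry from a complete manifold to a hyperplane. It is therefore a covering
map, and so an isometry.

Now $\beta_n=2^{-1/n}\varepsilon_n$. If $M$ were nonorientable, the preceding
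argument would apply to its orientation cover. The lifted immersion would be
injective, which is impossible.
\end{proof}

\subsection{Ends of finite total curvature}

The next result extends part of Anderson's description of minimal
ends~\cite{Anderson}. We have no pointwise bound for $A$, so the proof uses only
the oscillation of $\nu$. Note that $M$ is noncompact, since on a closed
hypersurface $A$ is definite at a point where $|F|$ is maximal.

\begin{proposition}\label{prop:ends}
Suppose $\int_M|A|^n<\infty$ and $F(o)=0$ for some $o\in M$. Then $F$ is proper,
$|F|$ has no critical points outside a compact set, and $M$ has finitely many ends.

Fix an end, and let $\mathcal A_R$ be its part where $R\leq|F|\leq4R$. For large
$R$ there are a linear hyperplane $\Pi$, depending on $R$, and a diffeomorphism
\[
Y:\mathcal A_R\longrightarrow\{y\in\Pi:R\leq|y|\leq4R\}
\]
such that $|Y|=|F|$ and
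\begin{equation}\label{eq:annulus}
\sup_{\mathcal A_R}\bigl(R^{-1}|F-Y|+|dF-dY|\bigr)\longrightarrow0\qquad(R\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $M$ is oriented. Put $d=d_g(o,\cdot)$ and
$\eta(t)=C_1\norm{A}_{L^n(\{d\geq t/2\})}$, so that $\eta(t)\to0$. If $t$ is large
and $d(x)\geq t$, Proposition~\ref{prop:regularity} gives $\varrho(x)\geq t/16$.
By~\eqref{eq:quarter},
\begin{equation}\label{eq:far}
\osc_{B_{t/64}(x)}\nu\leq\eta(t).
\end{equation}
Hence $\nu$ oscillates by at most $(64L+1)\eta(t)$ along any path in $\{d\geq t\}$
of length at most $Lt$.

We claim that
\begin{equation}\label{eq:radial}
|F|/d\to1,\qquad\langle F,\nu\rangle/d\to0\qquad\text{as }d\to\infty.
\end{equation}
Let $d_j=d(x_j)\to\infty$, and let $\gamma_j$ be a unit-speed minimizing geodesic
from $o$ to $x_j$. A subsequence of the curves $F(\gamma_j(sd_j))/d_j$ converges
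uniformly on $[0,1]$ to a curve $c$ with $c(0)=0$. By~\eqref{eq:chord}
and~\eqref{eq:far}, $c$ locally preserves distances on $(0,1]$. It is therefore
a straight unit segment, and $|c(1)|=1$. This gives the first limit.

For fixed $\theta\in(0,1)$, the normal along $\gamma_j|_{[\theta d_j,d_j]}$ equals
$\nu(x_j)+o(1)$. Integrating $\langle dF(\gamma_j'),\nu(x_j)\rangle$ gives
$|\langle F,\nu\rangle(x_j)|\leq(\theta+o(1))d_j$. This proves~\eqref{eq:radial}.

It follows that $F$ is proper and that $|\nabla|F||\to1$ at infinity. For large
$R$, the set $\{|F|\geq R\}$ is thus diffeomorphic to
$\{|F|=R\}\times[R,\infty)$. The ends correspond to the finitely many components
of $\{|F|=R\}$.

Let $\Sigma$ be one such component. Fix $x\in\Sigma$, put $\Pi=\nu(x)^\perp$, and let
$\pi$ be the orthogonal projection onto $\Pi$. Define
\[
Y=|F|\,\frac{\pi F}{|\pi F|}.
\]
Consider the points joined to $x$ by a path in $\mathcal A_R$ of length at most
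$20R$. At these points $\nu=\nu(x)+o(1)$, and $\langle F,\nu(x)\rangle=o(R)$
by~\eqref{eq:radial}. So $Y$ is defined there and satisfies the
estimate~\eqref{eq:annulus}.

In particular, on the intrinsic ball of radius $10R$ about $x$ in $\Sigma$, the
map $Y$ is a local diffeomorphism to the sphere $S=\{y\in\Pi:|y|=R\}$ and changes
lengths by a factor of at most two. All meridians from $Y(x)$ to $-Y(x)$
therefore lift to this ball. Their endpoints lie in a discrete fiber and depend
continuously on a direction in the connected space $\Sph^{n-2}$, so they
coincide. We obtain a continuous section $S\to\Sigma$. Its image is open and
compact, and hence is all of $\Sigma$.

Thus $\Sigma$ lies in that ball. Following the gradient lines of $|F|$, we can
join every point of $\mathcal A_R$ to $x$ within length $20R$. This
proves~\eqref{eq:annulus}. On each level set of $|F|$, the map $Y$ is a connected
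covering of a simply connected sphere. So $Y$ is a diffeomorphism.

If $M$ is nonorientable, apply the result to the orientation cover. Since $Y$
factors through $F$, the immersion is injective on each $\mathcal A_R$. The deck
transformation therefore preserves no end, and the description descends to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
An entire graph has one end. By~\eqref{eq:annulus}, the upward normal maps the
boundary of $U_R=\{|F|<R\}$ into a spherical cap whose radius tends to zero. The
cone over this cap is convex. Proposition~\ref{prop:hull}, with $e=e_{n+1}$, shows
that $\nu(U_R)$ lies in the same cap. Letting $R\to\infty$, we find that $\nu$ is
constant.
\end{proof}

\section{Global rigidity of the rotational hypersurface}\label{sec:rigidity}

\subsection{The model and analytic continuation}\label{sec:model}

We recall the rotational solutions; see~\cite{HL2}. Let $1\leq k\leq n-1$,
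$\alpha=(n-k)/k$, and $b>0$. Define $r$ and $z$ on $\R$ by
\[
r''=\alpha b^{2\alpha}r^{-2\alpha-1},\qquad z'=(b/r)^\alpha,\qquad
r(0)=b,\quad r'(0)=z(0)=0.
\]
Then $(r')^2+(z')^2=1$, and $r'$ increases from $-1$ to $1$. The map
$(s,\xi)\mapsto(r(s)\xi,z(s))$ is a proper analytic embedding of
$\R\times\Sph^{n-1}$. Its image is $\Cat_{n,k}$, and its two halves are the parts
where $\pm z\geq0$.

For the normal $\nu=(z'\xi,-r')$, the principal curvatures are
\begin{equation}\label{eq:model}
(\lambda,\dots,\lambda,-\alpha\lambda),\qquad\lambda=z'/r>0,
\end{equation}
so $\sigma_k=0$. The eigenvalue of $P_{k-1}$ along the profile is
$\binom{n-1}{k-1}\lambda^{k-1}>0$. The identity $\tr(P_{k-1}A)=k\sigma_k=0$ then shows
that the other eigenvalue is positive too. Thus the equation is elliptic along
$\Cat_{n,k}$. The Gauss map is a diffeomorphism onto $\Sph^n$ minus two points.
Hence $\int|\det A|=|\Sph^n|$, and by~\eqref{eq:model} the total curvature is
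$\mathcal E_{n,k}$.

\begin{lemma}\label{lem:continuation}
Let $\sigma_k\equiv0$ on $M$. If $F$ maps a nonempty open subset of $M$ into
$\Cat_{n,k}$, then $F(M)\subset\Cat_{n,k}$.
\end{lemma}

\begin{proof}
Let $Z$ be the interior of $F^{-1}(\Cat_{n,k})$ and let $x\in\overline Z$. Near $x$ and
$F(x)$, the two hypersurfaces are graphs of functions $\phi$ and $\phi_0$ over a
common tangent plane, and these functions have the same $2$-jet at the origin.
The analytic equation $\sigma_k=0$ is therefore elliptic for $\phi$ on a small
ball. Smooth solutions of analytic elliptic equations are
analytic~\cite{Morrey}. Since $\phi=\phi_0$ on an open subset of that ball, we get
$x\in Z$. Connectedness gives $Z=M$.
\end{proof}

\subsection{Equality in the Penrose inequality}

\begin{proof}[Proof of Theorem~\ref{thm:mass}(ii)]
Put $k=2p$. For each component $\Sigma$ of $\partial\Omega$, the
Alexandrov--Fenchel inequality reads
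\[
\int_\Sigma\sigma^{\Sigma}_{k-1}\geq\binom{n-1}{k-1}\omega
\left(\frac{|\Sigma|}{\omega}\right)^{\frac{n-k}{n-1}},
\]
with equality only for a round sphere~\cite[Chapter~7]{Schneider}. The exponent
lies in $(0,1)$, so the right side is strictly subadditive in $|\Sigma|$.
By~\eqref{eq:mass}, equality in~\eqref{eq:penrose} implies that $\sigma_k\equiv0$
on $M$ and that $\Omega$ is a single ball, of radius $b$, say.

After a translation and possibly a reflection, $\partial M$ is the waist of
$\Cat_{n,k}$ and its inward conormal in $M$ is $e_{n+1}$. Near a boundary point,
write $M$ and the upper half of $\Cat_{n,k}$ as graphs of $\phi(y,z)$ and
$\phi_0(y,z)$, $z\geq0$, over their common vertical tangent plane. On $\{z=0\}$
these functions have the same values and gradients. Hence they have the same
second derivatives there, except possibly for $\phi_{zz}$.

The equation $\sigma_k=0$ is a linear combination of minors of $D^2\phi$, with
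coefficients depending on $D\phi$. It is therefore affine in $\phi_{zz}$. On
$\{z=0\}$ the coefficient of $\phi_{zz}$ is the same as for $\phi_0$, and it is
nonzero by ellipticity of the model. Near the boundary, both functions thus
solve one smooth equation
\[
\phi_{zz}=\mathcal G(D\phi,D_yD\phi).
\]
By induction on the number of $z$-derivatives, they agree to infinite order on
$\{z=0\}$.

Attaching the lower half of $\Cat_{n,k}$ to $M$ now produces a smooth connected
immersed hypersurface with $\sigma_k=0$. Lemma~\ref{lem:continuation} gives
$M\subset\Cat_{n,k}$. Since $M$ is a continuous graph over $\{|x|\geq b\}$, it is
the upper half.
\end{proof}

\subsection{The least total curvature}

\begin{lemma}\label{lem:det}
Let $1\leq k\leq n-1$. Suppose $A$ has eigenvalues
$\lambda_1,\dots,\lambda_{n-1}>0>-\mu$ and $\sigma_k=0$. Then
\begin{equation}\label{eq:det}
|A|^n\geq\frac{(n-1+\alpha^2)^{n/2}}{\alpha}|\det A|,
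\end{equation}
and equality holds only when the eigenvalues have the form~\eqref{eq:model}.
\end{lemma}

\begin{proof}
Put $H_j=\sigma_j(\lambda)/\binom{n-1}{j}$, $q=H_k/H_{k-1}$, and
$s=|\lambda|/\sqrt{n-1}$. The equation $\sigma_k=0$ says that $\mu=\alpha q$. By
Newton's inequalities, the ratios $H_j/H_{j-1}$ are nonincreasing. Hence
$q\leq H_1\leq s$ and $H_{n-1}\leq s^{k-1}q^{n-k}$, so
\[
|\det A|=\alpha qH_{n-1}\leq\alpha s^n(q/s)^{n-k+1}.
\]
With $\theta=\alpha^2/(n-1+\alpha^2)$, the weighted arithmetic--geometric mean
inequality gives
\[
|A|^n=\bigl((n-1)s^2+\alpha^2q^2\bigr)^{n/2}
\geq(n-1+\alpha^2)^{n/2}s^n(q/s)^{n\theta}.
\]
The inequality $n\theta<n-k+1$ is equivalent to $(k-1)\alpha^2<(n-k+1)(n-1)$.
This holds because $(k-1)\alpha^2\leq(n-k)^2$. Since $q\leq s$, we
obtain~\eqref{eq:det}. Equality forces $q=H_1=s$, and then all $\lambda_i$ agree.
\end{proof}

We combine this lemma with the method of height functions of
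Chern--Lashof~\cite{CL}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that the total curvature is finite, so that
Proposition~\ref{prop:ends} applies. Let $M_1$ be the open set where, for some
choice of $\nu$, the operator $A$ has $n-1$ positive eigenvalues and one negative
eigenvalue. Since $n\geq3$, this choice is unique and defines a map
$\nu:M_1\to\Sph^n$. We show that its image has full measure.

Fix $\delta>0$ and take $R$ large. For the $i$th end, let $\Pi_i$ and $Y_i$ be given
by Proposition~\ref{prop:ends}, and let $\pi_i$ be the projection onto $\Pi_i$.
Take $a\in\Sph^n$ such that $|\pi_ia|\geq\delta$ for all $i$ and $\langle F,a\rangle$
is a Morse function. By Sard's theorem, this excludes a set of measure at most
$C\delta^n$, with $C$ independent of $R$.

Fix a smooth function $\chi$ equal to one near $(-\infty,1]$ and to zero on
$[2,\infty)$. Fix also a smooth function $\Xi$ on $[0,4)$ that vanishes on $[0,3]$,
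satisfies $\Xi''>0$ on $(3,4)$, and tends to infinity at $4$. Define
$\varphi=\langle F,a\rangle$ on $\{|F|\leq R\}$, and on the $i$th annulus put
\[
\varphi=\langle Y_i,a\rangle+\chi(|Y_i|/R)\langle F-Y_i,a\rangle+R\,\Xi(|Y_i|/R).
\]
By~\eqref{eq:annulus}, for large $R$ there is no critical point with
$R\leq|Y_i|\leq3R$. Where $3R<|Y_i|<4R$, the critical point equation is
\[
\pi_ia+\Xi'(|Y_i|/R)\,Y_i/|Y_i|=0.
\]
It has exactly one solution, and this is a nondegenerate minimum.

Thus $\varphi$ is a proper Morse function, bounded below, on the connected
manifold $\{|F|<4R\}$. It has at least two local minima, so it has a critical
point of index one. That point lies in $\{|F|<R\}$. With the normal $\nu=-a$, the
Hessian of $\langle F,a\rangle$ there is $A$. Hence $-a\in\nu(M_1)$.
Letting $\delta\to0$, we see that $\nu(M_1)$ has full measure. The area formula gives
\[
\int_{M_1}|\det A|\geq|\Sph^n|,
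\]
and Lemma~\ref{lem:det} proves~\eqref{eq:sharp}.

If equality holds, the principal curvatures on $M_1$ have the
form~\eqref{eq:model}. By do Carmo--Dajczer~\cite[Theorem~4.2]{dCD}, a
hypersurface of dimension $n\geq3$ is locally rotational if it has a principal
curvature $\lambda\neq0$ of multiplicity exactly $n-1$ and the remaining one is a
function of $\lambda$. In terms of the distance $r$ to the axis, \eqref{eq:model}
becomes $d(r\lambda)/dr=-\alpha\lambda$. So $r\lambda=(b/r)^\alpha$ for some $b>0$, and
after a rigid motion an open part of $M$ lies in $\Cat_{n,k}$. By
Lemma~\ref{lem:continuation} and completeness, $F$ is a covering of
$\Cat_{n,k}$. It is an isometry because $\Cat_{n,k}$ is simply connected.

Finally, let $k=1$ and suppose that $M$ has finite total curvature and one end.
The identity $\Delta|F|^2=2n$ and~\eqref{eq:annulus} give
\[
n\,\bigl|\{|F|<R\}\bigr|\leq R\,\bigl|\{|F|=R\}\bigr|=(1+o(1))\,\omega R^n.
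\]
The density at infinity is therefore at most one. The monotonicity formula at
$F(o)$ then forces $\langle F-F(o),\nu\rangle\equiv0$. Since $o$ is arbitrary, $F(M)$
lies in each of its tangent planes and is a hyperplane.
\end{proof}

\section{Testing the hypotheses}\label{sec:examples}

Three families of entire graphs indicate the role of the assumptions.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Weakened assumption & Family & Property retained\\
\midrule
Small gradient in place of small total curvature & Example~\ref{ex:cylinder} & $\sigma_k=0$\\
Indefinite $A$ in place of $\sigma_k=0$ & Example~\ref{ex:saddle} & $\norm{A}_{L^n}=O(\varepsilon)$\\
$\sigma_k\geq0$ in place of $\sigma_k=0$ & Example~\ref{ex:positive} & $\norm{A}_{L^n}=O(\varepsilon)$\\
\bottomrule
\end{tabular}
\caption{None of these graphs is a hyperplane.}
\end{table}

\begin{example}\label{ex:cylinder}
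The graph of $\varepsilon\sin x_1$ has $\rank A\leq1$, so $\sigma_k=0$ for every
$k\geq2$. For $k=2$ its Newton tensor changes sign infinitely often.
\end{example}

\begin{example}\label{ex:saddle}
Let $n\geq4$, write $x=(x',x'')\in\R^2\times\R^{n-2}$, and put
\[
f(x)=\varepsilon\,\frac{|x'|^2-|x''|^2}{1+|x|^2},\qquad\varepsilon>0.
\]
Then $A$ is indefinite everywhere, $Df\to0$ at infinity, and
$\norm{A}_{L^n}=O(\varepsilon)$. So Proposition~\ref{prop:hull} does not follow from
the absence of convex and concave points alone.
\end{example}

\begin{proof}[Verification]
As a function of $|x'|^2$ and $|x''|^2$, the function $f$ has positive derivative in
the first variable and negative derivative in the second. Hence $D^2f(v,v)>0$ for
a unit vector $v\in\R^2$ orthogonal to $x'$, and $D^2f(w,w)<0$ for a unit vector
$w\in\R^{n-2}$ orthogonal to $x''$. The remaining claims follow from
$|D^jf|\leq C\varepsilon(1+|x|)^{-j}$ for $j=1,2$.
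\end{proof}

\begin{example}\label{ex:positive}
Let $k\leq n-1$ and $0<\varepsilon<1/2$. Consider the radial graph whose slope angle
$\vartheta$ satisfies
\[
\sin\vartheta=\varepsilon r(1+r^2)^{-n/(2k)},\qquad r=|x|.
\]
It has $\sigma_k>0$ and $\norm{A}_{L^n}=O(\varepsilon)$.
\end{example}

\begin{proof}[Verification]
The principal curvatures are $r^{-1}\sin\vartheta$, with multiplicity $n-1$, and
$(\sin\vartheta)'$. They are bounded by $C\varepsilon(1+r)^{-n/k}$, which belongs to
$L^n(\R^n)$. Moreover,
\[
\sigma_k=\frac1k\binom{n-1}{k-1}r^{1-n}\bigl(r^{n-k}\sin^k\vartheta\bigr)'
=\binom nk\varepsilon^k(1+r^2)^{-(n+2)/2}>0.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

For $1\leq k\leq n-1$, let $\beta^*_{n,k}$ be the largest constant that can replace
$\beta_n$ in Theorem~\ref{thm:gap}(i). We have shown that
\[
\beta_n\leq\beta^*_{n,k}\leq\mathcal E_{n,k}^{1/n},\qquad
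\beta^*_{n,1}=\mathcal E_{n,1}^{1/n}.
\]
For $3\leq k\leq n-1$, must a complete hypersurface with $\sigma_k=0$, finite total
curvature, and one end be a hyperplane? By Theorem~\ref{thm:sharp}, a positive
answer would give $\beta^*_{n,k}=\mathcal E_{n,k}^{1/n}$. Theorem~\ref{thm:gap}(ii)
answers the question for graphs. Our proof does not reach the general case,
because Proposition~\ref{prop:hull} requires the Gauss image to lie in a
hemisphere.

\end{document}
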